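\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfalp{{\boldsymbol\alpha}} \def\bfbet{{\boldsymbol\beta}}
\def\bfgam{{\boldsymbol\gamma}} \def\bfxi{{\boldsymbol\xi}}
\def\bfv{{\mathbf v}} \def\bfk{{\mathbf k}}
\def\calA{{\mathcal A}} \def\calB{{\mathcal B}} \def\calG{{\mathcal G}}
\def\calH{{\mathcal H}} \def\calQ{{\mathcal Q}} \def\calS{{\mathcal S}}
\def\calU{{\mathcal U}} \def\calZ{{\mathcal Z}}
\def\grE{{\mathfrak E}} \def\grF{{\mathfrak F}} \def\grU{{\mathfrak U}}
\def\dbF{{\mathbb F}} \def\dbN{{\mathbb N}} \def\dbQ{{\mathbb Q}}
\def\dbR{{\mathbb R}} \def\dbT{{\mathbb T}} \def\dbZ{{\mathbb Z}}
\def\eps{\varepsilon} \def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\mes}{mes}

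\begin{document}
\title[Smooth Vinogradov systems with any slice off]{Smooth Vinogradov systems with any slice off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main conjecture for the system
$$x_1^j+\ldots+x_s^j=y_1^j+\ldots+y_s^j\quad(1\le j\le k,\ j\ne r)$$
predicts that there are $O(X^{s+\eps})$ solutions with $1\le x_i,y_i\le X$ whenever $s\le k(k+1)/2-r$. For $r\ge2$, this bound has been available only for $s\le k(k-1)/2$. We prove it for $s\le k(k+1)/2-r-3$, for all large $k$ and every $r<k$, when the variables are restricted to be smooth. An analogous conclusion holds when several equations are removed.
\end{abstract}
\maketitle

\section{Introduction}
Sharp mean value estimates are known for very few systems of diagonal equations that lack translation invariance. The first examples to consider are those obtained by deleting one equation from Vinogradov's system. When $1\le r<k$, let $I_{s,k,r}(X)$ be the number of solutions of
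\begin{equation}\label{1.1}
x_1^j+\ldots+x_s^j=y_1^j+\ldots+y_s^j\quad(1\le j\le k,\ j\ne r)
\end{equation}
in natural numbers not exceeding $X$. The degrees of these equations sum to $K=k(k+1)/2-r$, and the main conjecture predicts that
\begin{equation}\label{1.2}
I_{s,k,r}(X)\ll X^{s+\eps}+X^{2s-K}.
\end{equation}
This is equivalent to the diagonal estimate $I_{s,k,r}(X)\ll X^{s+\eps}$ for $s\le K$.

In this paper we come within a bounded distance of this range for every $r$, at the price of restricting the variables to the set of smooth numbers
$$\calA(X,R)=\{x\in[1,X]\cap\dbZ:\text{every prime divisor of $x$ is at most $R$}\}.$$
Write $I_{s,k,r}(X,R)$ for the number of solutions of \eqref{1.1} with $x_i,y_i\in\calA(X,R)$.

\begin{theorem}\label{theorem1.1}
There is an absolute constant $C$ with the following property. Let $r,s,k\in\dbN$ satisfy $k\ge C$, $r<k$ and
$$s\le\frac{k(k+1)}2-r-2+\frac{2r-C}k.$$
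Then for each $\eps>0$ there exists $\eta>0$ such that, whenever $2\le R\le X^\eta$, one has $I_{s,k,r}(X,R)\ll X^{s+\eps}$.
\end{theorem}

For fixed $\eta>0$ the set $\calA(X,X^\eta)$ has $\gg X$ elements, and Cauchy's inequality gives $I_{s,k,r}(X,X^\eta)\gg X^{2s-K}$. The conclusion of Theorem \ref{theorem1.1} is therefore false for $s>K$. The theorem supplies it for $s\le K-3$ in all cases, for $s\le K-2$ when $r\ge C/2$, and for every integer $s<K$ when $r\ge(k+C)/2$.

For the complete Vinogradov system, the main conjecture was proved by Wooley \cite{Woo2016} in degree $3$ and by Bourgain, Demeter and Guth \cite{BDG2016} in higher degrees. Wooley \cite[Corollary 1.2]{Woo2019} showed that any $n$ equations of distinct degrees exhibit diagonal behaviour for $s\le n(n+1)/2$. In the case of \eqref{1.1} this gives the range $s\le k(k-1)/2$, which falls short of $K$ by $k-r$. Brandes and Wooley \cite[Theorem 1.1]{BW2017} extended the range to $s\le(k^2-1)/2$ for $r=1$ by averaging over translations, and Wooley \cite{Woo2026} has recently used this strategy to prove \eqref{1.2} in full for $r=1$. When $r\ge2$, however, the strategy loses a power of $X$ (see \cite[Theorem 1.2]{BW2017} and the introduction of \cite{Woo2026}). So far as we are aware, no diagonal estimate with $r\ge2$ and $s>k(k-1)/2$ has been known, even for smooth variables.

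Our starting point is familiar from the iterative methods of Vaughan \cite{Vau1989} and Wooley \cite{Woo1997}. Let $f$ be the exponential sum associated with \eqref{1.1}, and split it according to the largest prime divisor $p$ of the variable, with $P<p\le2P$, say. In the $2s$-th moment, the triangle inequality then loses a factor $P^s$ relative to square-root cancellation. On the other hand, the piece belonging to $p$ is invariant under a group of $p^K$ translations. Suppose that the moment of $f$ is concentrated on a set having only $O(p^\theta)$ points in each coset of this group. Then we recover a factor $P^{K-\theta}$, and an induction on the length of the sum succeeds for $s\le K-\theta$.

The main task is to show that one may take $\theta$ to be about $2$. For this we apply the inductive hypothesis to the residue classes modulo $p^j$ that are \emph{coprime} to $p$. Two implications reinforce one another. If the large values of $f$ are sparse, then at most of them there is little cancellation between the sums over these classes. Conversely, the points at which there is little cancellation are sparse. We start this process at very large $j$ by means of $p$-adic decoupling, and then descend to small $j$.

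The same argument applies when more than one slice is removed. Let $1\le k_1<\ldots<k_n=k$ be integers, and write
\begin{equation}\label{1.3}
\bfgam(x)=(x^{k_1},\ldots,x^{k_n}),\quad K=k_1+\ldots+k_n,\quad L=\tfrac12n(n+1),\quad d=k-n.
\end{equation}
Thus $d$ is the number of missing equations.

\begin{theorem}\label{theorem1.2}
There is an absolute constant $C$ with the following property. Suppose that $1\le d\le k/C$, put
\begin{equation}\label{1.4}
\theta=\min\Bigl\{Cd^2,\ \frac{2(K-L)+Cd^4}k\Bigr\},
\end{equation}
and let $s$ be a real number with $0<s\le K-\theta$. Then for each $\eps>0$ there exists $\eta>0$ such that, whenever $2\le R\le X^\eta$ and the complex numbers $c_x$ satisfy $|c_x|\le1$, one has
$$\int_{[0,1)^n}\Bigl|\sum_{x\in\calA(X,R)}c_xe(\bfalp\cdot\bfgam(x))\Bigr|^{2s}\d\bfalp\ll X^{s+\eps}.$$
\end{theorem}

The earlier range $s\le L$ may miss the conjectured range $s\le K$ by as much as $d(k-d)$. Theorem \ref{theorem1.2} reduces this shortfall to $O(d^2)$, and to at most $2d+o(1)$ when $d=o(k^{1/4})$. It also has a consequence in which smooth numbers play no part. By Cauchy's inequality, when $s\le K-\theta$ is a natural number, the sums $\bfgam(x_1)+\ldots+\bfgam(x_s)$ with $1\le x_i\le X$ assume $\gg X^{s-\eps}$ distinct values.

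We stress that \eqref{1.2} itself remains open for $r\ge2$. Smoothness is essential to our argument, and we do not reach the critical exponent $s=K$. We have also made no attempt to optimise $C$, so our theorems say nothing about small degrees.

In \S2 we state the auxiliary theorem on the sparsity of large values. Its proof occupies \S\S3--6. We prepare two orthogonality estimates in \S3, and use them in \S4 to control high powers of $p$. The descent to low powers is made in \S5, and in \S6 we sharpen the outcome by counting tangencies between polynomials. Theorems \ref{theorem1.1} and \ref{theorem1.2} are deduced in \S7, which may be read directly after \S2.

We write $e(z)=e^{2\pi iz}$ and $\dbT=\dbR/\dbZ$, and $\oint$ denotes integration over $\dbT^n$. The letter $p$ is reserved for primes. We regard $\dbQ_p/\dbZ_p$ as a subgroup of $\dbT$, so that $e(z)$ is defined for $z\in\dbQ_p$, and we give $\dbZ_p$ measure $1$. Implicit constants may depend on $\bfk$, $s$, $\eps$, and on the fixed levels and exponents introduced below. They never depend on $p$, $X$, $R$, the coefficients $c_x$, or the parameter $T$ of \S2.

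\section{An auxiliary theorem on large values}
Throughout \S\S2--6 we use the notation \eqref{1.3} and suppose that $1\le d\le10^{-4}k$. Since $k_i\le i+d$, we have
\begin{equation}\label{2.1}
K-L\le dk\quad\text{and}\quad L\ge0.49k^2.
\end{equation}
We fix real numbers $s$ and $\Delta$ with $L\le s\le K$ and $0<\Delta<1$.

Let $p>k$, and consider a finite sum
$$f(\bfalp)=\sum_{p\nmid x}c_xe(\bfalp\cdot\bfgam(x))$$
with arbitrary complex coefficients. When $j\ge1$, let $f_{j,a}$ be the part of this sum with $x\equiv a\pmod{p^j}$. It is understood that $1\le a\le p^j$ and $p\nmid a$. Given $T>0$, we say that the pair $(f,T)$ is \emph{regular to depth $M$} when
\begin{equation}\label{2.2}
\oint|f_{j,a}(\bfalp)|^{2s}\d\bfalp\le p^{-j(s+\Delta)}T
\end{equation}
for $1\le j\le M$ and all $a$. In \S7 this will be the inductive hypothesis. Finally, let $\calB_j$ be the subgroup $p^{-j}\dbZ^n/\dbZ^n$ of $\dbT^n$.

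\begin{theorem}\label{theorem2.1}
Define $\theta$ by \eqref{1.4}, with $C$ a sufficiently large absolute constant. Suppose that $M$ and $p$ are sufficiently large in terms of $\bfk$, $s$ and $\Delta$, and that $(f,T)$ is regular to depth $M$. Then there is a measurable set $\grE\subseteq\dbT^n$, meeting each coset of $\calB_k$ in $O(p^\theta)$ points, such that
$$\int_{\dbT^n\setminus\grE}|f(\bfalp)|^{2s}\d\bfalp\ll p^{-2}T.$$
\end{theorem}

We next describe the symmetries of the sums $f_{j,a}$. Put $\bfgam_l=\bfgam^{(l)}/l!$. By Vandermonde's formula,
$$\det(\bfgam_1(a),\ldots,\bfgam_n(a))=a^{K-L}\prod_{i=1}^n\frac{k_i}{i!}\prod_{i<l}(k_l-k_i).$$
Thus, when $p\nmid a$, the vectors $\bfgam_1(a),\ldots,\bfgam_n(a)$ form a basis of $\dbZ_p^n$. Let $\bfv_1(a),\ldots,\bfv_n(a)$ be the dual basis, and let $\calH_{j,a}$ be the subgroup of $\dbT^n$ generated by $p^{-lj}\bfv_l(a)$ $(1\le l\le n)$. Then
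$$\calB_j\subseteq\calH_{j,a}\subseteq\calB_{nj}\quad\text{and}\quad\card\calH_{j,a}=p^{jL}.$$
Taylor's formula shows that $|f_{j,a}|$ is invariant under $\calH_{j,a}$. It shows also that, when $\bfbet\in\calB_{j+1}$ and $y\equiv p^{j+1}\bfbet\cdot\bfgam_1(a)\pmod p$, one has
\begin{equation}\label{2.3}
|f_{j,a}(\bfalp+\bfbet)|^2=\Bigl|\sum_{z=0}^{p-1}f_{j+1,a+p^jz}(\bfalp)e(yz/p)\Bigr|^2.
\end{equation}
The mean of the right hand side over $y$ modulo $p$ is $\sum_z|f_{j+1,a+p^jz}(\bfalp)|^2$.

We exploit symmetry through the following observation. If $F\ge0$ is invariant under a finite subgroup $\calH$ of $\dbT^n$, and $\grE$ meets each coset of $\calH$ in at most $Z$ points, then
\begin{equation}\label{2.4}
\int_\grE F(\bfalp)\d\bfalp\le\frac Z{\card\calH}\oint F(\bfalp)\d\bfalp.
\end{equation}

Cancellation between residue classes is measured by the square function
$$S_j(\bfalp)=\sum_a|f_{j,a}(\bfalp)|^2.$$
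This is invariant under $\calB_j$, and Cauchy's inequality gives $S_j\ge p^{-j}|f|^2$. Let $\grE(j,\lambda)$ be the set of $\bfalp$ with $f(\bfalp)\ne0$ for which
\begin{equation}\label{2.5}
\max_b|f_{1,b}(\bfalp)|\le p^{-1/3}|f(\bfalp)|\quad\text{and}\quad S_j(\bfalp)\le p^{\lambda-j}|f(\bfalp)|^2.
\end{equation}

A set depending on $p$ and $f$ will be called \emph{negligible} if there is a fixed $M$ such that, for all large $p$ and all pairs $(f,T)$ regular to depth $M$, the integral of $|f|^{2s}$ over the set is $O(p^{-2}T)$. A union of a fixed number of negligible sets is negligible. We say that $\lambda$ is \emph{permissible at level $j$} when the complement of $\grE(j,\lambda)$ is negligible. Any number exceeding a permissible one is permissible. Until the end of \S6, we suppose without further comment that $p$ is large and that $(f,T)$ is regular to a sufficiently large fixed depth.

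\begin{lemma}\label{lemma2.2}
Let $\grE$ be a set with negligible complement.
\begin{enumerate}
\item[(i)] If $\int_\grE S_j^s\d\bfalp\ll p^{-\sigma}T$, then $j-(\sigma-2)/s$ is permissible at level $j$.
\item[(ii)] If $\grE$ meets each coset of each group $\calH_{j,a}$ in $O(p^\omega)$ points, then
$$\bigl((s-L-\Delta)j+\omega+2\bigr)/s$$
is permissible at level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{2.2}, the points at which the first condition in \eqref{2.5} fails contribute at most
$$p^{2s/3}\sum_b\oint|f_{1,b}|^{2s}\d\bfalp\le p^{1-s/3}T$$
to the integral of $|f|^{2s}$, and so form a negligible set. Where the second condition fails with $\lambda=j-(\sigma-2)/s$, one has $|f|^{2s}\le p^{\sigma-2}S_j^s$. This proves (i). Under the hypothesis of (ii), H\"older's inequality, \eqref{2.4} and \eqref{2.2} give
$$\int_\grE S_j^s\d\bfalp\le p^{j(s-1)}\sum_a\int_\grE|f_{j,a}|^{2s}\d\bfalp\ll p^{\omega-j(L+\Delta)}T,$$
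and so (ii) follows from (i).
\end{proof}

\section{Two orthogonality estimates}
Our first lemma is a partial converse to Lemma \ref{lemma2.2}(ii). It is a pointwise relative of the congruencing step in \cite{Woo2019} and of ball inflation in \cite{BDG2016}. The selection of transverse residue classes follows an idea of Bourgain and Guth \cite{BG2011}.

\begin{lemma}\label{lemma3.1}
Let $j\ge1$ and $\delta>0$. Then the set $\bigcap_{h=1}^n\grE(hj,\delta hj)$ meets each coset of $\calH_{j,a}$ in $O(p^{\delta jL+3n})$ points.
\end{lemma}

\begin{proof}
Write $\calH=\calH_{j,a}$ and $\bfv_l=\bfv_l(a)$. At each point of the set in question, it follows from \eqref{2.5} that at least $\frac12p^{1/3}$ classes $b$ satisfy $|f_{1,b}|\ge|f|/(2p)$. From among these we choose $b_n,b_{n-1},\ldots,b_1$ in turn so that
\begin{equation}\label{3.1}
\det\bigl(\bfv_l\cdot\bfgam_1(b_h)\bigr)_{i\le l,h\le n}\not\equiv0\pmod p\quad(1\le i\le n).
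\end{equation}
This is possible because, once $b_{i+1},\ldots,b_n$ have been chosen, the determinant has the form $\bfv\cdot\bfgam_1(b_i)$ with $\bfv\not\equiv\mathbf0\pmod p$, and so vanishes for fewer than $k$ classes $b_i$. There are at most $p^n$ possible tuples $(b_1,\ldots,b_n)$. We fix one, and count the points to which it belongs.

Let $S_u^{(h)}$ be the sum of $|f_{u,c}|^2$ over the classes $c$ modulo $p^u$ with $c\equiv b_h\pmod p$. Put $\calH^{(u)}=\calH\cap\calB_u$, and for $1\le u<nj$ define
$$Y_u=\prod_{u/j<h\le n}S_u^{(h)}/S_{u+1}^{(h)},$$
taking $Y_u=0$ where a denominator vanishes. The function $Y_u$ is invariant under $\calH^{(u)}$, and its denominator is invariant under $\calH^{(u+1)}$. The cosets of $\calH^{(u)}$ in $\calH^{(u+1)}$ are represented by the points
$$\bfbet=p^{-u-1}\sum_{u/j<l\le n}t_l\bfv_l\quad(0\le t_l<p).$$
By \eqref{3.1}, the residues $y_h\equiv p^{u+1}\bfbet\cdot\bfgam_1(b_h)\pmod p$ with $u/j<h\le n$ then run independently over $\dbF_p$. By \eqref{2.3}, the quantity $S_u^{(h)}(\bfalp+\bfbet)$ depends on $\bfbet$ only through $y_h$, and has mean $S_{u+1}^{(h)}(\bfalp)$. Hence $Y_u$ has mean at most $1$ on each coset of $\calH^{(u+1)}$.

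Averaging successively over $\calH^{(2)},\calH^{(3)},\ldots,\calH^{(nj)}=\calH$, we find that $Y_1\cdots Y_{nj-1}$ has mean at most $1$ on each coset of $\calH$. At the points being counted, this product telescopes to
$$\prod_{h=1}^n\frac{|f_{1,b_h}|^2}{S_{hj}^{(h)}}\ge\prod_{h=1}^n\frac{|f|^2}{4p^2S_{hj}}\gg p^{(1-\delta)jL-2n}.$$
A coset therefore contains $O(p^{\delta jL+2n})$ such points, and the lemma follows on summing over the tuples.
\end{proof}

For the second estimate we require decoupling for the $p$-adic moment curve, with polynomial dependence on $p$. Put
$$\kappa=\tfrac12n(n-1)=L-n\quad\text{and}\quad\Gamma(z)=(z,z^2,\ldots,z^{n-1}).$$
Let $v\in\dbN$. For each $y$ modulo $p^v$, let $F_y$ be a locally constant function of compact support on $\dbQ_p^{n-1}$, with Fourier transform supported in $\Gamma(y+p^v\dbZ_p)+p^{(n-1)v}\dbZ_p^{n-1}$. Then for each $\eps>0$ there is a number $c=c(n,\eps)$, independent of $p$ and $v$, such that
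\begin{equation}\label{3.2}
\Bigl\|\sum_yF_y\Bigr\|_{2\kappa}\le p^{c+\eps v}\Bigl(\sum_y\|F_y\|_{2\kappa}^2\Bigr)^{1/2}.
\end{equation}
This $p$-adic form of the theorem of \cite{BDG2016} is given by Johnsrude and Lin \cite[Theorem 6.1]{JL2024}, who allow the larger anisotropic boxes as supports and compute an explicit value for $c$. We pass from the curve to the cone over it by the iteration of Pramanik and Seeger \cite{PS2007}.

\begin{lemma}\label{lemma3.2}
For each $\eps>0$ there is a number $D=D(k,\eps)$ with the following property. Let $J\ge1$. For each reduced residue $a$ modulo $p^J$, let $W_a$ be a bounded measurable function on $\dbT^n$ which is invariant under $\calH_{J,a}$ and has mean zero on every coset of $\calB_{J+1}$. Then
$$\oint\Bigl|\sum_aW_a\Bigr|^{2\kappa}\d\bfalp\le p^{D+J(\kappa-1+\eps)}\sum_a\oint|W_a|^{2\kappa}\d\bfalp.$$
\end{lemma}

\begin{proof}
It suffices to prove the corresponding inequality on each coset $\bfalp+\calB_{nJ}$. Define $w_a$ on $\dbQ_p^n$ by putting $w_a(\bfbet)=W_a(\bfalp+\bfbet)$ for $\bfbet\in p^{-nJ}\dbZ_p^n$, and $w_a(\bfbet)=0$ otherwise. The two hypotheses on $W_a$ show that the Fourier transform of $w_a$ is supported on the vectors
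\begin{equation}\label{3.3}
\bfxi=\sum_{i=1}^nh_ip^{iJ}\bfgam_i(a),\quad\text{with $h_i\in\dbZ_p$ and $p\nmid h_1$.}
\end{equation}

Fix $v$ so large that $c\le\eps v$ in \eqref{3.2}, and put $m=(n-1)v$. We may suppose that $J\ge2m$, since otherwise the triangle inequality suffices. Split each $w_a$ according to the class $h$ of $h_1$ modulo $p^m$. Each piece is a Fourier projection onto a coset of a compact open subgroup, so its norm is at most $\|w_a\|_{2\kappa}$. At the cost of a factor $p^m$ in the norm, we may therefore suppose that a single class $h$ occurs.

Let $m\le u\le J-m$, and consider the indices $a=b+p^uz$ in a fixed class $b$ modulo $p^u$. By Taylor's formula, when $1\le i,l\le n$ one has
$$\bfv_l(b)\cdot\bfgam_i(a)\equiv\binom li(p^uz)^{l-i}\pmod{p^{u(n+1-i)}},$$
where the right hand side is read as $0$ for $l<i$. Thus each term of \eqref{3.3} with $i\ge2$ contributes to $\bfv_l(b)\cdot\bfxi$ a multiple of $p^{J+u(l-1)+(i-1)(J-u)}$. It follows that
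$$\frac{\bfv_l(b)\cdot\bfxi}{lhp^{J+u(l-1)}}\equiv z^{l-1}\pmod{p^m}\quad(2\le l\le n).$$
The left hand sides are $n-1$ independent linear forms in $\bfxi$, and we take them as coordinates. Applying \eqref{3.2} in the $n-1$ dual variables, and integrating over the remaining one, we separate the class $b$ modulo $p^u$ into its subclasses modulo $p^{u+v}$ at the cost of a factor $p^{2\eps v}$.

We reach $u=m$ by the triangle inequality, repeat this step until $u>J-m$, and finish by the triangle inequality. Altogether,
$$\Bigl\|\sum_aw_a\Bigr\|_{2\kappa}\le p^{3m+2\eps J}\Bigl(\sum_a\|w_a\|_{2\kappa}^2\Bigr)^{1/2}.$$
The lemma follows from H\"older's inequality, on replacing $\eps$ by $\eps/(4\kappa)$.
\end{proof}

\section{Square functions at high levels}
We now obtain small permissible exponents at all sufficiently high levels. The idea is to locate a level at which the square function drops, and there to subtract its local mean. This is the high-low method of Guth, Maldague and Wang \cite{GMW2024}. The use of decoupling for a cone to treat the high part comes from work on restricted projections (see \cite{GGW2024,JL2024}).

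\begin{lemma}\label{lemma4.1}
For all sufficiently large $j$, the number $10dj/k$ is permissible at level $j$.
\end{lemma}

\begin{proof}
Let $\delta^*$ be the infimum of those $\delta>0$ for which $\delta j$ is permissible at level $j$ for all large $j$. Applying Lemma \ref{lemma2.2}(ii) with $\grE=\dbT^n$ and $\omega=jL$, we see that $\delta^*\le1-\Delta/s<1$.

Fix $\delta$ with $\delta^*<\delta<1$, and fix $\eps$ with $0<\eps<1$. Let $j$ be large, choose an integer $j'$ with $(1-\delta)j'\ge j+1$, and put
$$\grE=\bigcap_{j\le u\le nj'}\grE(u,\delta u).$$
This set has negligible complement, and on it one has $S_{j'}\le p^{-j-1}|f|^2\le S_j/p$. Since $p$ is large, at each point of $\grE$ there is a least $J$ with $j\le J<j'$ for which
\begin{equation}\label{4.1}
S_{J+1}<(\log p)^{-2}S_J.
\end{equation}
By minimality, we then have $S_j\le(\log p)^{2j'}S_J\le pS_J$. Let $\grE_J$ be the part of $\grE$ belonging to a given $J$, and write $q=p^J$.

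When $Y$ is an integral power of $2$, put
$$\grU_a(Y)=\{\bfalp\in\dbT^n:Y\le|f_{J,a}(\bfalp)|^2<2Y\}\quad\text{and}\quad\mu(Y)=\sum_a\mes\grU_a(Y).$$
The set $\grU_a(Y)$ is invariant under $\calH_{J,a}$, and \eqref{2.2} gives
\begin{equation}\label{4.2}
\sum_YY^s\mu(Y)\le q^{1-s}T.
\end{equation}
The terms of $S_J$ smaller than $S_J/(2q)$ account for at most half of it, and the others lie in $O(\log p)$ dyadic ranges. Hence $\grE_J$ is covered by sets $\grF(Y,Z)\subseteq\grE_J$, with $Y$ and $Z$ powers of $2$ and $1\le Z\le q$, having the following property. Each point of $\grF(Y,Z)$ lies in at least $Z$ of the sets $\grU_a(Y)$, and satisfies
\begin{equation}\label{4.3}
S_J\ll YZ\log p.
\end{equation}

We estimate the measure of $\grF(Y,Z)$ in two ways. First, by Lemma \ref{lemma3.1} and \eqref{2.4},
\begin{equation}\label{4.4}
Z\mes\grF(Y,Z)\le\sum_a\mes(\grE\cap\grU_a(Y))\ll p^{3n}q^{-(1-\delta)L}\mu(Y).
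\end{equation}
Secondly, let $V_a$ be the average over $\calB_{J+1}$ of the indicator function of $\grU_a(Y)$, and let $W_a$ be this indicator function minus $V_a$. The functions $W_a$ satisfy the hypotheses of Lemma \ref{lemma3.2}, and $\oint|W_a|^{2\kappa}\d\bfalp\ll\mes\grU_a(Y)$. Since the indicator function is at most $|f_{J,a}|^2/Y$, it follows from \eqref{2.3} that $\sum_aV_a\le S_{J+1}/Y$. On $\grF(Y,Z)$ this is at most $Z/2$, by \eqref{4.1} and \eqref{4.3}, and so $\sum_aW_a\ge Z/2$ there. Lemma \ref{lemma3.2} therefore yields
\begin{equation}\label{4.5}
Z^{2\kappa}\mes\grF(Y,Z)\ll p^Dq^{\kappa-1+\eps}\mu(Y).
\end{equation}

Put $\sigma=\frac12(\kappa+(1-\delta)L-\eps)$, so that $0<\sigma<s$. We take the geometric mean of \eqref{4.4} and \eqref{4.5}, and multiply by $Z^{s-\kappa-1/2}\le q^{s-\kappa-1/2}$. This gives
$$Z^s\mes\grF(Y,Z)\ll p^{(3n+D)/2}q^{s-1-\sigma}\mu(Y).$$
Now multiply by $Y^s$ and sum over $Y$, $Z$ and $J$, using \eqref{4.2}, \eqref{4.3} and the bound $S_j\le pS_J$. We obtain
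$$\int_\grE S_j^s\d\bfalp\ll p^{D'-\sigma j}T,$$
where $D'=s+1+(3n+D)/2$ is independent of $j$. By Lemma \ref{lemma2.2}(i), it follows that $\delta^*\le1-\sigma/s$. On letting $\delta\to\delta^*$ and $\eps\to0$, we arrive at the inequality
$$(2s-L)\delta^*\le2(s-L)+n.$$
In view of \eqref{2.1}, this gives $\delta^*\le3dk/L<10d/k$, as required.
\end{proof}

\section{Counting large values}
The factor $p^{3n}$ in Lemma \ref{lemma3.1}, and the factor $p^D$ in Lemma \ref{lemma3.2}, are too costly at low levels. There we use instead the method of Hal\'asz and Montgomery, together with Hua's classical recursion for complete exponential sums.

When $\bfbet\in(\dbQ_p/\dbZ_p)^n$, write $\phi_\bfbet(x)=\bfbet\cdot\bfgam(x)$. Given an integer $i\ge0$, we say that $\bfbet$ is \emph{$i$-flat} at $a\in\dbZ_p$ when
$$p^{il+1}\bfbet\cdot\bfgam_l(a)\in\dbZ_p\quad(l\ge1).$$
Equivalently, the polynomial $p(\phi_\bfbet(a+p^iy)-\phi_\bfbet(a))$ lies in $\dbZ_p[y]$. The points $i$-flat at $a$ form a group, which increases with $i$ and depends on $a$ only modulo $p^i$.

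If $\bfbet$ has exact order $p^h>1$, let $\psi_\bfbet\in\dbF_p[x]$ be the reduction of $p^h\phi_\bfbet'$. This is a non-zero polynomial of degree less than $k$. The following property is immediate from the definition.
\begin{enumerate}
\item[(F)] If $\bfbet$ is $i$-flat at $a$ and $\bfbet\notin\calB_{it+1}$, where $t\in\dbN$, then $\psi_\bfbet$ has a zero of multiplicity at least $t$ at $a$ modulo $p$.
\end{enumerate}

\begin{lemma}\label{lemma5.1}
Let $\lambda\ge0$ and $i=\lfloor\lambda\rfloor$. Suppose that $\calS\subseteq\calB_u$ and $\bfalp+\calS\subseteq\grE(u,\lambda)$. Then $\card\calS\le8p^\lambda$ in each of the following cases.
\begin{enumerate}
\item[(i)] To each $\bfbet\in\calS$ is attached a set $\calZ_\bfbet$ of at most $p^{1/4}$ classes modulo $p$, and for distinct $\bfbet,\bfbet'\in\calS$ the difference $\bfbet-\bfbet'$ is not $i$-flat at any unit outside $\calZ_\bfbet\cup\calZ_{\bfbet'}$.
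\item[(ii)] One has $u=1$ and $\lambda<1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), take each $\calZ_\bfbet$ to be empty. Let $\calU_\bfbet$ be the set of units of $\dbZ_p$ outside $\calZ_\bfbet$. Define $g$ and $\chi_\bfbet$ in $L^2(\dbZ_p)$ by putting $g(x)=p^uf_{u,a}(\bfalp)$ for units $x\equiv a\pmod{p^u}$, and $\chi_\bfbet(x)=e(-\phi_\bfbet(x))$ for $x\in\calU_\bfbet$, both functions being zero elsewhere. For $\bfbet\in\calS$ we have $\|g\|_2^2=p^uS_u(\bfalp+\bfbet)>0$, and \eqref{2.5} gives
$$|\langle g,\chi_\bfbet\rangle|^2=\Bigl|\sum_{b\notin\calZ_\bfbet}f_{1,b}(\bfalp+\bfbet)\Bigr|^2\ge\tfrac14|f(\bfalp+\bfbet)|^2\ge\tfrac14p^{-\lambda}\|g\|_2^2.$$
We claim that
\begin{equation}\label{5.1}
|\langle\chi_\bfbet,\chi_{\bfbet'}\rangle|\le\tfrac18p^{-\lambda}\quad(\bfbet\ne\bfbet').
\end{equation}
Granted this, Bombieri's form of Bessel's inequality \cite[Lemma 1.5]{Mon1971}, namely
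$$\sum_\bfbet|\langle g,\chi_\bfbet\rangle|^2\le\|g\|_2^2\max_\bfbet\sum_{\bfbet'}|\langle\chi_\bfbet,\chi_{\bfbet'}\rangle|,$$
shows that $\frac14p^{-\lambda}\card\calS\le1+\frac18p^{-\lambda}\card\calS$, and the lemma follows.

In case (ii), the inner product in \eqref{5.1} is $O(p^{-1/2})$ by Weil's estimate. In case (i), put $\phi=\phi_{\bfbet-\bfbet'}$ and $\calU=\calU_\bfbet\cap\calU_{\bfbet'}$. When $a\in\calU$ and $0\le v\le i$, the failure of flatness means that
$$\phi(a+p^vy)-\phi(a)=p^{-h}\rho(y),$$
where $h\ge2$ and $\rho\in\dbZ_p[y]$ is non-constant modulo $p$. The substitution $y\mapsto y+p^{h-1}$ shows that the integral of $e(p^{-h}\rho(y))$ over a class modulo $p$ vanishes unless $p\mid\rho'(y)$ on that class. Thus at most $k$ subclasses of $a+p^v\dbZ_p$ modulo $p^{v+1}$ contribute to the integral of $e(\phi)$. Applying this for $v=0,1,\ldots,i$ in turn, we find that
$$\Bigl|\int_\calU e(\phi(x))\d x\Bigr|\le(k/p)^{i+1}.$$
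Since $i+1>\lambda$, this proves \eqref{5.1}.
\end{proof}

\begin{lemma}\label{lemma5.2}
Let $\lambda\ge0$ and $i=\lfloor\lambda\rfloor$, and let $w,t\in\dbN$ satisfy $wt\ge k$. Then the intersection of $\grE(u,\lambda)$ with any coset of $\calB_u$ is covered by $O(p^{2w\lambda})$ cosets of $\calB_{it+1}$.
\end{lemma}

\begin{proof}
Write the intersection as $\bfalp+\calS$, with $\calS\subseteq\calB_u$. We partition $\calS$ in $w$ stages. After $h$ stages, each part is equipped with units $a_1,\ldots,a_h$, distinct modulo $p$, at each of which all differences of its elements are $i$-flat.

Given such a part, with $0\le h<w$, call a unit \emph{new} if it is incongruent modulo $p$ to each of $a_1,\ldots,a_h$. Choose a maximal subset $\calS_0$ of the part in which no non-zero difference is $i$-flat at a new unit. By Lemma \ref{lemma5.1}(i), one has $\card\calS_0\le8p^\lambda$. By maximality, for each $\bfbet$ in the part there exist $\bfbet_0\in\calS_0$ and a new unit $a$ such that $\bfbet-\bfbet_0$ is $i$-flat at $a$. We sort the points according to $\bfbet_0$ and the class of $a$ modulo $p^i$. This produces at most $8p^{2\lambda}$ parts, each equipped with a further unit $a_{h+1}$.

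At the end there are $O(p^{2w\lambda})$ parts. If the difference $\bfbet$ of two points in one part were to lie outside $\calB_{it+1}$, then by (F) the polynomial $\psi_\bfbet$ would have at least $wt\ge k$ zeros, counted with multiplicity. This is impossible, and the lemma follows.
\end{proof}

Henceforth we put
$$\delta=10d/k\quad\text{and}\quad\nu=6400d^2/k.$$

\begin{lemma}\label{lemma5.3}
The set $\grE^*=\bigcap_{v=1}^{nk}\grE(v,\delta v)$ has negligible complement. When $1\le u\le nk$, it meets each coset of $\calB_u$ in $O(p^{2\nu u})$ points.
\end{lemma}

\begin{proof}
Take $t=\lfloor1/(4\delta)\rfloor$ and $w=80d$. Since $t\ge1/(8\delta)$, we have $wt\ge k$. Moreover, when $u\ge2$ one has
$$t\lfloor\delta u\rfloor+1\le u/4+1\le3u/4.$$
Given $1\le j\le u$, we apply Lemma \ref{lemma5.2} repeatedly, starting at level $u$ and stopping when the level is at most $j$. The levels at which it is applied sum to at most $4u$, and $8w\delta=\nu$. Consequently,
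\begin{equation}\label{5.2}
\bigcap_{j<v\le u}\grE(v,\delta v)\ \text{ meets only $O(p^{\nu u})$ cosets of $\calB_j$ in each coset of $\calB_u$.}
\end{equation}

We show by downward induction that $\delta j$ is permissible at every level $j\ge1$. For large $j$ this is Lemma \ref{lemma4.1}. Suppose that it holds at all levels exceeding $j$, and consider the set in \eqref{5.2} with $u=nj$. Its complement is negligible. Since $\calH_{j,a}\subseteq\calB_{nj}$ and $\card\calB_j=p^{nj}$, it meets each coset of $\calH_{j,a}$ in $O(p^{\nu nj+nj})$ points. Now $\nu n\le6400d^2\le dk$. Thus, by \eqref{2.1}, the permissible exponent provided by Lemma \ref{lemma2.2}(ii) is at most
$$\frac{(2dk+n+2)j}L\le\frac{4dkj}{0.49k^2}<\delta j.$$
This completes the induction, and proves the first assertion.

For the second, we apply \eqref{5.2} with $j=1$. By Lemma \ref{lemma5.1}(ii), each coset of $\calB_1$ contains at most $8p^\delta$ points of $\grE^*$, and $\delta\le\nu$.
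\end{proof}

\section{A tangency estimate}
Lemma \ref{lemma5.3} already yields Theorem \ref{theorem2.1} with $\theta=12800d^2$. To obtain the second exponent in \eqref{1.4}, we show that a small family of polynomials has few points of high contact. The argument is the polynomial method for tangencies of Ellenberg, Solymosi and Zahl \cite{ESZ2016} and Zahl \cite{Zah2020}, in a form close to that used by Kalev and Ta-Shma \cite{KT2022}.

\begin{lemma}\label{lemma6.1}
Let $t\in\dbN$ and $1\le Z\le p^{t/2}$. Suppose that $\calQ\subseteq\dbF_p[x]$ is a set of at most $Z$ polynomials of degree less than $k$. Then one may attach to each $\psi\in\calQ$ a set $\calZ(\psi)\subseteq\dbF_p$, of cardinality $O(Z^{1/t})$, with the following property. When $\psi_1,\psi_2\in\calQ$ are distinct, every zero of $\psi_1-\psi_2$ in $\dbF_p$ of multiplicity at least $t$ lies in $\calZ(\psi_1)\cup\calZ(\psi_2)$.
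\end{lemma}

\begin{proof}
We may suppose that $\calQ$ is non-empty. When $\Phi\in\dbF_p[x,y_0,\ldots,y_{t-1}]$, write
$$\Phi[\psi]=\Phi(x,\psi,\psi',\ldots,\psi^{(t-1)})\in\dbF_p[x].$$
A polynomial $\Phi$ of total degree at most $m$ has $\binom{m+t+1}{t+1}$ coefficients. The requirement that $\Phi[\psi]=0$ for all $\psi\in\calQ$ imposes at most $Z(km+1)$ linear conditions on them. There is therefore a non-zero solution of degree $O(Z^{1/t})$, and we choose one of least degree. This degree is less than $p$.

Let $l$ be the largest index for which $y_l$ occurs in $\Phi$. Such an index exists, since a non-zero polynomial in $x$ alone is not a solution. The polynomial $\Phi_l=\partial\Phi/\partial y_l$ is non-zero, so by minimality there exists $\psi_1\in\calQ$ with $\Phi_l[\psi_1]\ne0$. We take $\calZ(\psi_1)$ to be the set of zeros of $\Phi_l[\psi_1]$ in $\dbF_p$.

Suppose that $\psi_2\in\calQ$, and that $\psi_2-\psi_1$ has a zero of exact multiplicity $h\ge t$ at $b$. Since $h<k<p$, its $i$-th derivative has a zero of exact multiplicity $h-i\ge1$ at $b$ for $0\le i\le l$. Taylor's formula therefore gives
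$$0=\Phi[\psi_2]-\Phi[\psi_1]\equiv\Phi_l[\psi_1]\,(\psi_2-\psi_1)^{(l)}\pmod{(x-b)^{h-l+1}},$$
whence $b\in\calZ(\psi_1)$. This deals with all pairs containing $\psi_1$. We remove $\psi_1$ from $\calQ$ and repeat the argument.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem2.1}]
By Lemma \ref{lemma5.3}, the set $\grE^*$ meets each coset of $\calH_{k,a}$ in $O(p^{2\nu nk})$ points, and $\delta k=10d$ is permissible at level $k$. It follows from Lemma \ref{lemma2.2}(ii) that
$$\lambda=\min\Bigl\{10d,\ \frac{(K-L)k+2\nu nk+2}L\Bigr\}$$
is permissible at level $k$. Hence $\grE=\grE^*\cap\grE(k,\lambda)$ has negligible complement. Put
$$i=\lfloor\lambda\rfloor,\quad t=50d\quad\text{and}\quad u=it+1,$$
so that $u\le501d^2\le nk$.

We claim that, within each coset $\bfalp+\calB_k$, the set $\grE$ meets at most $8p^\lambda$ cosets of $\calB_u$. If not, there is a set $\calS\subseteq\calB_k$ of exactly $Z=\lfloor8p^\lambda\rfloor+1$ points, distinct modulo $\calB_u$, with $\bfalp+\calS\subseteq\grE$. Note that $Z^{1/t}\ll p^{1/5}$. For each $h$ with $1\le h\le k$, and each coset $\bfbet_0+\calB_h$ meeting $\calS$, apply Lemma \ref{lemma6.1} to the reductions modulo $p$ of the polynomials
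$$p^h\phi_{\bfbet-\bfbet_0}'\quad(\bfbet\in\calS\cap(\bfbet_0+\calB_h)).$$
In this way each $\bfbet\in\calS$ acquires $k$ subsets of $\dbF_p$. Their union $\calZ_\bfbet$ has at most $p^{1/4}$ elements.

Let $\bfbet,\bfbet'\in\calS$ be distinct, and let $p^h$ be the order of their difference. They lie in the same coset of $\calB_h$, and the corresponding reductions differ by $\psi_{\bfbet-\bfbet'}$. Since $h>it+1$, property (F) shows that $\bfbet-\bfbet'$ can be $i$-flat only at points of $\calZ_\bfbet\cup\calZ_{\bfbet'}$. Lemma \ref{lemma5.1}(i) now gives $Z\le8p^\lambda$. This is a contradiction, and the claim follows.

Combining the claim with Lemma \ref{lemma5.3}, we see that $\grE$ meets each coset of $\calB_k$ in $O(p^{\theta_0})$ points, where $\theta_0=\min\{2\nu k,\lambda+2\nu u\}$. With absolute implicit constants, one has $k/L=2/k+O(d/k^2)$, and so \eqref{2.1} gives
$$2\nu k=O(d^2),\quad\lambda\le2(K-L)/k+O(d^2/k)\quad\text{and}\quad2\nu u=O(d^4/k).$$
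Thus $\theta_0\le\theta$ when the absolute constant $C$ is large enough, and the theorem follows.
\end{proof}

\section{The proof of Theorems \ref{theorem1.1} and \ref{theorem1.2}}
We take $C\ge10^4$ large enough for Theorem \ref{theorem2.1}. To verify the regularity hypothesis in that theorem, we work with sums over smooth numbers in arithmetic progressions.

Fix $X$ and $R$ with $2\le R\le X$. When $N\ge1$, we say that
$$F(\bfalp)=\sum_xc_xe(\bfalp\cdot\bfgam(x))$$
is a \emph{smooth sum of length $N$} if $|c_x|\le1$ and, for some $Q\in\dbN$ and some $b$ coprime to $Q$, the coefficients are supported on the integers $x\in\calA(X,R)$ with
$$x\le NQ\quad\text{and}\quad x\equiv b\pmod Q.$$
Given $s$ and $\Delta$, let $\Lambda$ be the least number such that
\begin{equation}\label{7.1}
\oint|F(\bfalp)|^{2s}\d\bfalp\le\Lambda N^{s+\Delta}
\end{equation}
for all $N\ge1$ and all smooth sums of length $N$. Plainly $1\le\Lambda\le X^{2s}$.

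\begin{lemma}\label{lemma7.1}
Suppose that $L\le s\le K-\theta$ and $0<\Delta<1$. Then there is a positive number $A=A(\bfk,s,\Delta)$ for which $\Lambda\ll(R\log X)^A$.
\end{lemma}

\begin{proof}
Let $M\ge1$ be as in Theorem \ref{theorem2.1}. Consider a smooth sum $F$ of length $N$ and modulus $Q$, and put $T=\Lambda N^{s+\Delta}$. If $N<R^M$, then the trivial estimate $|F|\le2N$ gives
\begin{equation}\label{7.2}
\|F\|_{2s}\le2R^{M/2}N^{1/2}.
\end{equation}

Suppose next that $N\ge R^M$. Let $g_p$ be the part of $F$ in which the largest prime divisor of $x$ is $p$. This vanishes unless $p\le R$ and $p\nmid Q$, and we consider only such primes. Any subsum of $F$ supported on a reduced class modulo $p^j$, with $j\le M$, is a smooth sum of length $N/p^j$ and modulus $Qp^j$. Its $2s$-th moment is therefore at most $p^{-j(s+\Delta)}T$. Likewise, any subsum supported on multiples of $p$ is a smooth sum of length $N/p$, evaluated at $(p^{k_1}\alpha_1,\ldots,p^{k_n}\alpha_n)$. Its $2s$-th moment is at most $p^{-s-\Delta}T$.

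Let $P$ be large, and put $G_P=\sum_{P<p\le2P}g_p$. For each prime $p$ in this sum, let $f$ be the part of $G_P$ with $p\nmid x$. We have just shown that $(f,T)$ is regular to depth $M$, and that the $2s$-th moment of $G_P-f$ is at most $p^{-s}T$. Theorem \ref{theorem2.1} therefore provides a set $\grE_p$, meeting each coset of $p^{-k}\dbZ^n/\dbZ^n$ in $O(p^\theta)$ points, with
$$\int_{\dbT^n\setminus\grE_p}|G_P|^{2s}\d\bfalp\ll p^{-2}T.$$
Let $\grE$ be the intersection of these sets. On summing over $p$, we obtain
\begin{equation}\label{7.3}
\int_{\dbT^n\setminus\grE}|G_P|^{2s}\d\bfalp\ll P^{-1}T.
\end{equation}

The sum $g_p$ is invariant under the group
$$\calG_p=\prod_{i=1}^n(p^{-k_i}\dbZ/\dbZ)\subseteq p^{-k}\dbZ^n/\dbZ^n,$$
which has order $p^K$. Hence, by \eqref{2.4},
$$\int_\grE|g_p|^{2s}\d\bfalp\ll p^{\theta-K}\oint|g_p|^{2s}\d\bfalp\le p^{\theta-K-s-\Delta}T.$$
Since $s\le K-\theta$, the triangle inequality now gives
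\begin{equation}\label{7.4}
\int_\grE|G_P|^{2s}\d\bfalp\ll P^{s+\theta-K-\Delta}T\le P^{-\Delta}T.
\end{equation}

It follows from \eqref{7.3} and \eqref{7.4} that $\|G_P\|_{2s}\ll(P^{-\Delta}T)^{1/(2s)}$. We may therefore choose $P_0=P_0(\bfk,s,\Delta)$ so large that
$$\sum_{i=0}^\infty\|G_{2^iP_0}\|_{2s}\le\tfrac12T^{1/(2s)}.$$
The remaining terms of $F$ correspond to integers having no prime divisor exceeding $P_0$, and there are at most $(1+\log_2X)^{P_0}$ of these. Thus
\begin{equation}\label{7.5}
\|F\|_{2s}\le(1+\log_2X)^{P_0}+\tfrac12(\Lambda N^{s+\Delta})^{1/(2s)}.
\end{equation}
On comparing \eqref{7.2} and \eqref{7.5} with the definition of $\Lambda$, we conclude that
$$\Lambda^{1/(2s)}\le2R^{M/2}+(1+\log_2X)^{P_0}+\tfrac12\Lambda^{1/(2s)}.$$
Since $\Lambda$ is finite, the lemma follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
By orthogonality, the $2L$-th moment in question is at most the corresponding moment of the unweighted sum over all $x\le X$, and this is $O(X^{L+\eps})$ by \cite[Corollary 1.2]{Woo2019}. H\"older's inequality then settles the case $s<L$.

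Suppose that $L\le s\le K-\theta$ and, as we may, that $\eps<1$. Apply Lemma \ref{lemma7.1} with $\Delta=\eps/3$, and put $\eta=\min\{1,\eps/(3A)\}$. The sum in the theorem is a smooth sum of length $X$, with $Q=1$. When $R\le X^\eta$, it follows from \eqref{7.1} that its $2s$-th moment is
$$\ll(R\log X)^AX^{s+\Delta}\ll X^{s+\eps}.\qedhere$$
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
Take $k_1,\ldots,k_n$ to be the integers from $1$ to $k$ other than $r$. Then $d=1$, $K=k(k+1)/2-r$ and $K-L=k-r$, so that \eqref{1.4} gives
$$\theta\le2-\frac{2r-C}k.$$
The hypothesis on $s$ thus ensures that $s\le K-\theta$. When every $c_x$ is $1$, the integral in Theorem \ref{theorem1.2} equals $I_{s,k,r}(X,R)$ by orthogonality, and the theorem follows.
\end{proof}

\end{document}
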